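# A converse to Liouville's theorem, and invariant volumes on Poisson homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Poisson or almost Poisson manifold is unimodular as soon as each Hamiltonian flow preserves some volume, which may depend on the Hamiltonian. One suitably chosen Hamiltonian suffices. We then prove that every Poisson action of a non-triangular compact simple Poisson–Lie group on a unimodular Poisson manifold has an equivariant momentum map. This leads to a classification of the unimodular Poisson homogeneous spaces of all compact simple Poisson–Lie groups. On all their other homogeneous spaces, an open dense set of Hamiltonians preserves no volume. Finally, no nontrivial reductive coisotropic quotient of a non-triangular absolutely simple Poisson–Lie group is unimodular.

## 1. Introduction

All manifolds are smooth, second countable and without boundary. A *volume* is a smooth positive density. For a bivector field $\pi$ on $M$, write $\{f,g\}=\pi(df,dg)$ and $X_f=\pi^\sharp df=\{f,\cdot\}$. The *modular vector field* of a volume $\nu$ is defined by $Z_\nu(H)=\operatorname{div}_\nu X_H$. It satisfies
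$$Z_{e^{-f}\nu}=Z_\nu+X_f. \tag{1}$$
The bivector is *unimodular* if $Z_\nu=0$ for some $\nu$, that is, if one volume is preserved by all Hamiltonian flows [We].

### Previous results

Unimodularity is sufficient for a Hamiltonian system to preserve a volume. The basic question is to what extent it is necessary. Call $H$ a *test Hamiltonian* if $X_H$ preserves a volume only when $\pi$ is unimodular.

Kinetic energies are test Hamiltonians on duals of Lie algebras (Kozlov [Koz]), on duals of Lie algebroids (Marrero [Ma]), and for the linear almost Poisson brackets of nonholonomic mechanics (Fedorov, García-Naranjo and Marrero [FGM]). On a Poisson–Lie group, any function with a nondegenerate critical point at the identity is a test Hamiltonian [GIMPR].

Gutierrez-Sagredo, Iglesias Ponte, Marrero and Padrón [GIMP] studied *coisotropic* Poisson homogeneous spaces, where $\pi$ vanishes at the base point. They showed that the Morse test fails there. They gave a necessary condition for unimodularity and characterized a stronger, "multiplicative" notion. They also treated, one at a time, two-dimensional quotients of $SO(3)$ and $SL_2(\mathbb R)$, and $SL_n(\mathbb R)/SO(n)$.

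Modular vector fields of Poisson homogeneous spaces were computed in [ELW, Lu3], and the Poisson cohomology of homogeneous two-spheres in [Gi, Ro]. To my knowledge, neither a general converse to Liouville's theorem nor a classification in higher rank was known.

### New results

**Theorem A.** *Every smooth bivector field on a manifold has a test Hamiltonian. In particular, if every Hamiltonian vector field preserves some volume, then one volume is preserved by all of them.*

No compactness, regularity or Jacobi identity is assumed.

A Poisson–Lie structure on a connected semisimple group is given by a skew tensor $r=\sum r^{ij}e_i\otimes e_j$. It is *triangular* if $[r,r]=0$. Put
$$x_0=\tfrac12\sum r^{ij}[e_i,e_j].$$
On a compact simple group, the non-triangular structures are exactly those of *Iwasawa type*, defined in §4.

**Theorem B.** *Let a compact connected semisimple Poisson–Lie group $K$ of Iwasawa type have a Poisson action on a Poisson manifold $M$. The following are equivalent:*

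*(a) The action has an equivariant momentum map $M\to K^*$ in the sense of Lu.*

*(b) The single vector field $(x_0)_M$ is Hamiltonian.*

*(c) Some volume has a $K$-invariant modular vector field.*

*The momentum map is unique. In particular, it exists whenever $M$ is unimodular.*

For the zero Poisson–Lie structure the last assertion is false: take any nontrivial action with $\pi=0$. Momentum maps were introduced in [Lu1], and their existence problem was studied in [Gi]. In Theorem B, even tangency of the action to the symplectic leaves is a conclusion. The passage from a momentum map to a distinguished volume appears, for symplectic manifolds, in [AMW]. The substance here is the opposite direction.

**Theorem C.** *Let $K$ be a compact connected simple Lie group with any Poisson–Lie structure, and let $M$ be any Poisson homogeneous space of $K$.*

1. *$M$ is unimodular if and only if $K$ is triangular or $M$ is a dressing orbit in $K^*$.*
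2. *In every other case, the Hamiltonians that preserve no volume contain a $C^2$-open, $C^\infty$-dense subset of $C^\infty(M)$.*

**Theorem D.** *Let $G$ be a connected non-triangular Poisson–Lie group with $\mathfrak g_{\mathbb C}$ simple. Let $M$ be a Poisson homogeneous space of positive dimension. Suppose that $\pi(o)=0$ and that the stabilizer algebra $\mathfrak h$ of $o$ is reductive in $\mathfrak g$. Then no neighbourhood of $o$ is unimodular.*

*Moreover, there is an open dense set of quadratic forms on $T_oM$ such that no Hamiltonian with a critical point at $o$ and Hessian in this set preserves a volume near $o$.*

This covers every real form and every Belavin–Drinfeld structure. Section 7 shows that the hypotheses are needed, and that test Hamiltonians need not be generic in Theorem A. I do not claim a classification for arbitrary $G$.

## 2. Proof of Theorem A

**Lemma 2.1.** *Suppose $H=\sum_i x_i^{N+1}$ in coordinates centred at $p$, with $N\ge1$. If a smooth vector field $E$ satisfies $E(H)=0$ near $p$, then $E=O(|x|^N)$.*

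*Proof.* We have $\sum_i E^ix_i^N=0$. For a multi-index $a$ with $|a|<N$, the Taylor coefficient of $x^ax_i^N$ in this sum is the coefficient of $x^a$ in $E^i$. ∎

The case $N=1$ is the Hessian argument of [GIMPR].

Suppose that for some $p$ and $N$ no modular vector field is $O(|x|^N)$ at $p$. Then a function as in Lemma 2.1 preserves no volume, and we are done. So we may assume:

$(*)$ For every $p$ and $N$, some modular vector field is $O(|x|^N)$ at $p$.

We may also assume $\pi\not\equiv0$. Fix a volume $\mu$ and write $E_f=Z_\mu+X_f$.

**Step 1: a leafwise closed form.** Let $\mathcal L$ be the real Lie algebra of vector fields on $M\times\mathbb R$ generated by
$$\hat X_u=X_u+Z_\mu(u)\,\partial_t,\qquad u\in C^\infty(M).$$
Its elements have the form $\hat Y=Y+c\,\partial_t$, with $Y$ and $c$ defined on $M$. Put $\epsilon_f(\hat Y)=c-Yf$. Then
$$\epsilon_f(\hat X_u)=E_f(u),\qquad \epsilon_f([\hat Y,\hat Y'])=Y\epsilon_f(\hat Y')-Y'\epsilon_f(\hat Y).$$
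Thus $\epsilon_f(\hat Y)$ is obtained from $E_f$ by a linear differential operator that does not depend on $f$.

If $Y(p)=0$, then $c(p)=\epsilon_f(\hat Y)(p)$ for every $f$, so $c(p)=0$ by $(*)$. Hence $\alpha(Y(p))=c(p)$ defines a linear form on $\mathcal D_p=\{Y(p):\hat Y\in\mathcal L\}$.

Let $R$ be the set where $\pi\ne0$ and $\dim\mathcal D$ is locally constant. It is open and dense in $\{\pi\neq0\}$. On $R$ the distribution $\mathcal D$ is involutive, and its leaves have dimension at least two. The leafwise form $\alpha$ is smooth. It is closed because $\alpha([Y,Y'])=Yc'-Y'c$. Since $(\alpha-df)(Y)=\epsilon_f(\hat Y)$, we also have
$$E_f\text{ flat at }p\in R\ \Longrightarrow\ \alpha-df|_{\mathcal D}\text{ flat at }p. \tag{2}$$
Here "flat" means vanishing to infinite order.

**Step 2: the Hamiltonian.** Fix a complete Riemannian metric. Let $\|\cdot\|_{k,B}$ denote the supremum over $B$ of the covariant derivatives of order at most $k$. Choose a dense sequence $(q_j)$ in $R$.

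We construct disjoint closed coordinate balls $B_n\subset R$ inductively. Let $p_n$ be the first $q_j$ outside $B_1\cup\dots\cup B_{n-1}$. It exists because finitely many disjoint closed balls cannot fill a nonempty open set. Take a foliation chart $(y,z)$ centred at $p_n$, with plaques $z=\text{const}$, that avoids the earlier balls. Let $B_n$ be the ball of radius $\varepsilon_n$ in this chart.

Choose $\varepsilon_n$ so small that $\operatorname{diam}B_n\le1/n$ and the following holds. Whenever $f,g$ are smooth, $\operatorname{supp}g\subset B_n$, and $\partial_{y_1}g=(\alpha-df)(\partial_{y_1})$ on $B_n$, we have
$$\|g\|_{k,B_n}\le2^{-n}\bigl(1+\|f\|_{k+1,B_n}\bigr)\qquad(0\le k\le n). \tag{3}$$
This is possible because each coordinate derivative of $g$ is the integral of the same derivative of $\partial_{y_1}g$ over a segment of length at most $2\varepsilon_n$. The norms of $\alpha$, and the constants comparing coordinate and Riemannian norms, can be fixed before $\varepsilon_n$ is chosen.

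The balls cover every $q_j$, so their union is dense in $R$.

Let $H_n$ be supported in the interior of $B_n$ and equal to $\sum_i x_i^{n+1}$ near $p_n$, where $x=(y,z)$. Choose $c_n>0$ with $c_n\|H_n\|_{n,M}\le2^{-n}$. Then
$$H=\sum_n c_nH_n$$
is smooth.

**Step 3: $H$ is a test Hamiltonian.** Suppose $X_H$ preserves $e^{-f}\mu$, so that $E_f(H)=0$. By Lemma 2.1, all derivatives of $E_f$ of order less than $n$ vanish at $p_n$. So $E_f$ is flat at every accumulation point of $(p_n)$.

Every point of $\overline R\setminus\bigcup_n\operatorname{int}B_n$ is such an accumulation point. Indeed, for each $N$, each of its neighbourhoods contains a nonempty open subset of $R$ that misses $B_1,\dots,B_N$. That subset meets a later ball, and the diameters of the balls tend to zero. On the open set $M\setminus\overline R$, both $\pi$ and $E_f$ vanish. Hence $E_f$ is flat at every point outside $\bigcup_n\operatorname{int}B_n$.

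By (2), the restriction of $\alpha-df|_{\mathcal D}$ to $B_n$ extends by zero to a smooth leafwise closed form $\beta_n$ on the whole coordinate space. Put
$$g_n(y,z)=\int_{-\infty}^{y_1}\beta_n(\partial_{y_1})(s,y_2,\dots,z)\,ds.$$
Then $d_yg_n=\beta_n$. Each slice $z=\text{const}$ has dimension at least two, so the complement of $B_n$ in it is connected. Therefore $g_n$ is supported in $B_n$.

By (3), the series $g=\sum g_n$ converges with all derivatives on compact sets. On each $B_n$,
$$E_{f+g}(u)=(\alpha-df-dg_n)(X_u)=0.$$
Outside the balls, $E_f=0$ and $dg=0$. Thus $E_{f+g}=0$ everywhere, and $\pi$ is unimodular. ∎

## 3. A divergence identity for Poisson actions

From now on $\pi$ is Poisson. Let $G$ be a connected semisimple Poisson–Lie group, with cobracket $\delta(x)=\operatorname{ad}_xr$. Let $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ be its double, with invariant pairing $\langle\,,\rangle$.

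Since $\mathfrak g$ is unimodular, contracting $\delta$ gives
$$\operatorname{tr}(\operatorname{ad}\eta|_{\mathfrak g^*})=-2\langle x_0,\eta\rangle\qquad(\eta\in\mathfrak g^*). \tag{4}$$
So $x_0$ is a character of $\mathfrak g^*$. Hence $\delta(x_0)=0$ and $[x_0,\mathfrak g^*]\subset\mathfrak g^*$.

We use right actions, so that $x\mapsto x_M$ is a homomorphism. Converting a left action replaces $r$ by $-r$, which affects none of our hypotheses. Define $\sigma:T^*M\to\mathfrak g^*$ by $\langle\sigma\alpha,x\rangle=\alpha(x_M)$. The action is Poisson when $\mathcal L_{x_M}\pi=\delta(x)_M$, that is,
$$x_M\{f,g\}-\{x_Mf,g\}-\{f,x_Mg\}=\langle x,[\sigma df,\sigma dg]\rangle. \tag{5}$$

Following Drinfeld and Lu [Dr, Lu2], set
$$\mathfrak l_m=\{x+\sigma\alpha:\ x\in\mathfrak g,\ \alpha\in T_m^*M,\ x_M(m)+\pi^\sharp\alpha=0\}.$$
Note that $\mathfrak l_m\cap\mathfrak g^*=\sigma(\ker\pi^\sharp_m)$.

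**Lemma 3.1** (cf. [Dr, Lu2]). *Assume $\mathfrak d$ is semisimple. Then $\mathfrak l_m$ is a Lagrangian subalgebra, and $\mathfrak l_{mg}=\operatorname{Ad}_g^{-1}\mathfrak l_m$. Along an integral curve $m(t)$ of $X_f$,*
$$\mathfrak l_{m(t)}=\operatorname{Ad}_{c(t)}^{-1}\mathfrak l_{m(0)},\qquad\text{where }c(t)\in G^*,\quad c^{-1}\dot c=\sigma df(m(t)),\quad c(0)=e.$$

*Proof.* Skew-symmetry of $\pi$ makes $\mathfrak l_m$ isotropic. Let $W=\mathfrak g_M(m)+\operatorname{im}\pi^\sharp_m$. The admissible pairs $(x,\alpha)$ form a space of dimension $\dim\mathfrak g+\operatorname{codim}W$. Those mapping to zero are the pairs $(0,\alpha)$ with $\alpha|_W=0$. So $\dim\mathfrak l_m=\dim\mathfrak g$.

On $C^\infty(M,\mathfrak d)$ consider the operators
$$\nabla_{x+\alpha}=x_M+\pi^\sharp\alpha+\operatorname{ad}(x+\sigma\alpha),\qquad x\in C^\infty(M,\mathfrak g),\ \alpha\in\Omega^1(M).$$
For constant $x,y$, equation (5) gives
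$$[\nabla_x,\nabla_y]=\nabla_{[x,y]},\qquad[\nabla_{df},\nabla_{dg}]=\nabla_{d\{f,g\}},\qquad[\nabla_x,\nabla_{df}]=\nabla_{\operatorname{pr}_{\mathfrak g}[x,\sigma df]+d(x_Mf)}.$$
So these operators form a locally finitely generated involutive $C^\infty(M)$-module. Such a module is preserved by the flows of its elements. The elements whose vector field part vanishes at $m$ act on the fibre over $m$ exactly by $\operatorname{ad}\mathfrak l_m$. The remaining assertions follow. ∎

For a volume $\nu$, define $\varphi:M\to\mathfrak g^*$ and $\xi:M\to\mathfrak d$ by
$$\langle\varphi,x\rangle=\varphi_x=\operatorname{div}_\nu x_M,\qquad \xi=x_0+\varphi.$$

**Lemma 3.2.** *For $x\in\mathfrak g$ and $f\in C^\infty(M)$,*
$$\{\varphi_x,f\}+[x_M,Z_\nu]f=\langle x,[\sigma df,\xi]\rangle=\langle[\xi,x],\sigma df\rangle. \tag{6}$$

*Proof.* Write $\delta(x)=\sum c^{ij}e_i\otimes e_j$, and abbreviate $(e_i)_M$ to $e_i$. Equation (5) says
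$$[x_M,X_f]=X_{x_Mf}+\sum c^{ij}(e_if)\,e_j.$$
Taking divergences gives
$$x_MZ_\nu f-X_f\varphi_x=Z_\nu x_Mf+\sum c^{ij}e_je_if+\langle x,[\sigma df,\varphi]\rangle.$$
Finally,
$$\sum c^{ij}e_je_if=-\tfrac12\sum c^{ij}[e_i,e_j]f=-[x,x_0]_Mf=\langle x,[\sigma df,x_0]\rangle.\qquad∎$$

If $\mu$ is a $G$-invariant volume, then $\varphi=0$, and (6) shows that
$$Z_\mu+(x_0)_M\ \text{ is $G$-invariant.} \tag{7}$$

## 4. Proof of Theorem B

Let $T\subset K$ be a maximal torus and $\mathfrak b=\mathfrak t_{\mathbb C}\oplus\mathfrak n$ a Borel subalgebra of $\mathfrak k_{\mathbb C}$. *Iwasawa type* means that, for some such choice,
$$\mathfrak d=\mathfrak k_{\mathbb C},\qquad\langle\,,\rangle=\operatorname{Im}B,\qquad\mathfrak k^*=V\oplus\mathfrak n.$$
Here $B$ is the complex bilinear extension of a nondegenerate invariant form on $\mathfrak k$, and $V$ is a Lagrangian complement of $\mathfrak t$ in $\mathfrak t_{\mathbb C}$. For simple $K$, every Poisson–Lie structure either is of this type or has $r\in\Lambda^2\mathfrak t$ for some maximal torus ([LS]; see also [Al]).

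We have $K_{\mathbb C}=K\cdot K^*$ with $K^*=\exp(V)N$. Right multiplication on $K^*\cong K\backslash K_{\mathbb C}$ gives the dressing action of $K$. An *equivariant momentum map* is a smooth $K$-equivariant map $J:M\to K^*$ with
$$J^{-1}dJ(X_f)=\sigma df\qquad\text{for all }f. \tag{8}$$
Such a map is Poisson, the sign of the structure on $K^*$ being chosen so that the identity map satisfies (8).

We record three facts.

- The annihilator of $\mathfrak t$ in $\mathfrak k^*$ is $\mathfrak n\supset[\mathfrak k^*,\mathfrak k^*]$. So $\delta(\mathfrak t)=0$, and $T$ preserves $\pi$.
- By (4), $x_0\in\mathfrak t$ and $B(x_0,\cdot)=-2i\rho$, where $\rho$ is the half-sum of the positive roots. So $x_0$ is regular.
- Every element of $x_0+\mathfrak n$ is therefore conjugate to $x_0$, and **commutes with no nonzero element of $\mathfrak n$**.

**Lemma 4.1.** *A Lagrangian subalgebra $\mathfrak l\subset\mathfrak k_{\mathbb C}$ containing no nonzero nilpotent element is conjugate to $\mathfrak k$.*

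*Proof.* The ideal $[\mathfrak l,\operatorname{rad}\mathfrak l]$ consists of nilpotent elements, so it is zero. A noncompact Levi factor would contain nonzero nilpotents. So $\mathfrak l$ is the sum of its centre and a compact semisimple algebra.

Let $\mathfrak b'$ be any Borel subalgebra, with nilradical $\mathfrak n'$. Then $(\mathfrak l+\mathfrak b')^\perp=\mathfrak l\cap\mathfrak n'=0$. So the connected group with Lie algebra $\mathfrak l$ has only open orbits on the flag manifold, and is transitive. A central element of $\mathfrak l$ lies in some Borel subalgebra, hence in all of them, hence is zero.

Thus $\mathfrak l$ is compact semisimple of dimension $\dim\mathfrak k$. Conjugacy of maximal compact subgroups finishes the proof. ∎

**(a)⇒(b).** Since $x_0$ is a character of $\mathfrak k^*$, its left-invariant 1-form on $K^*$ is exact, say $dF$. By (8), $(x_0)_M=-X_{F\circ J}$.

**(b)⇒(c).** Take a $K$-invariant volume $\mu$, and apply (7) and (1).

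**(c)⇒(a).** Write the given volume as $\nu=e^{-f}\mu$, with $\mu$ invariant under $K$. The torus $T$ preserves $\pi$, $Z_\mu$ and $Z_\nu$. Averaging $f$ over $T$ therefore leaves $Z_\nu$ unchanged, and we may assume that $\nu$ is $T$-invariant. Then $\varphi$ annihilates $\mathfrak t$, so
$$\xi(m)\in x_0+\mathfrak n\qquad\text{for all }m.$$
Put $P_mx=\operatorname{pr}_{\mathfrak k}[\xi(m),x]$. Identity (6) becomes
$$X_{\varphi_x}(m)=(P_mx)_M(m). \tag{9}$$

*Definition of $J$.* Let $\eta=\sigma\alpha$ with $\pi^\sharp_m\alpha=0$. Pairing (9) with $\alpha$ gives $[\eta,\xi(m)]=0$. Hence $\mathfrak l_m\cap\mathfrak n=0$ for every $m$.

Every nilpotent element is $K$-conjugate into $\mathfrak n$. By equivariance, $\mathfrak l_m$ contains no nonzero nilpotent element. The normalizer of $\mathfrak k$ in $K_{\mathbb C}$ is $K$. So, by Lemma 4.1, there is a unique $J(m)\in K^*$ with
$$\mathfrak l_m=\operatorname{Ad}_{J(m)}^{-1}\mathfrak k.$$

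*Smoothness.* This needs an argument, because the rank of $\pi$ may jump. The subspace $\mathfrak l_m$ is transverse to $\mathfrak k^*$, so it is the graph of a skew map $\Omega_m:\mathfrak k\to\mathfrak k^*$. We have three facts.

- By (9), $\Omega_mP_mx=-\sigma d\varphi_x(m)$, which is smooth in $m$.
- For $y\in\mathfrak t$, we have $\operatorname{Ad}_{J(m)}^{-1}y\in y+\mathfrak n$. So $\langle\Omega_m\mathfrak t,\mathfrak t\rangle=0$.
- We have $\mathfrak t+\operatorname{im}P_m=\mathfrak k$. Indeed, an element of $\mathfrak k^*$ annihilating both summands lies in $\mathfrak n$ and commutes with $\xi(m)$.

Thus the skew form $\langle\Omega_m\cdot,\cdot\rangle$ has a smooth pullback under the smooth bundle surjection $(y,x)\mapsto y+P_mx$. So it is smooth, and $m\mapsto\mathfrak l_m$ is a smooth map to the Grassmannian. It takes values in the single orbit $K\backslash K_{\mathbb C}$, so $J$ is smooth.

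*Conclusion.* Lemma 3.1 gives equivariance. It also gives $J(m(t))=J(m(0))\,c(t)$ along $X_f$, which is (8).

For uniqueness, let $J'$ be any equivariant momentum map. Then $dJ'$ sends $x_M+\pi^\sharp\alpha$ to the infinitesimal action of $x+\sigma\alpha$ on $K\backslash K_{\mathbb C}$. So $\mathfrak l_m$ lies in the stabilizer algebra $\operatorname{Ad}_{J'(m)}^{-1}\mathfrak k$. This forces $J'=J$. ∎

## 5. Proof of Theorem C

Let $\mu$ be a $K$-invariant volume on $M$.

### 5.1 The triangular case

Here $r\in\Lambda^2\mathfrak t$. The bivector $r_M$ is built from commuting divergence-free fields, so its modular field for $\mu$ is zero. The difference $\pi_0=\pi-r_M$ is $K$-invariant, and hence Poisson. We show that its modular field is also zero.

Fix $m$, with stabilizer algebra $\mathfrak h$. Let $\mathfrak s\supset\mathfrak h$ be the subalgebra stabilizing the $\pi_0$-leaf through $m$. The symplectic form of that leaf gives a 2-cocycle $\omega$ on $\mathfrak s$ with kernel $\mathfrak h$. Let $\mathfrak s'$ be the orthogonal complement of $\mathfrak h$ in $\mathfrak s$ for an invariant inner product. Then $\pi_0(m)=\Lambda_M(m)$, where $\Lambda\in\Lambda^2\mathfrak s'$ is inverse to $\omega|_{\mathfrak s'}$.

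Put $z=\sum\Lambda^{ij}[e_i,e_j]\in\mathfrak s$. For $x\in\mathfrak s$, the cocycle identity shows that $\omega(z,x)$ is a multiple of the trace of the compression of $\operatorname{ad}x$ to $\mathfrak s'$. This trace vanishes because $\operatorname{ad}x$ is skew. So $z\in\mathfrak h$.

The orbit map $q(k)=mk$ sends the right-invariant bivector $\Lambda^R$ to $\pi_0$. The $\Lambda^R$-Hamiltonian field of $u\circ q$ has Haar divergence $\pm\frac12z^R(u\circ q)=0$. Its projection therefore preserves the image of Haar measure, which is a multiple of $\mu$. So $M$ is unimodular.

### 5.2 The unimodular spaces of Iwasawa type

Now let $K$ be of Iwasawa type. Dressing orbits are symplectic, hence unimodular.

Conversely, let $M$ be unimodular. Theorem B gives an equivariant Poisson map $J$ onto a dressing orbit. By transitivity, $\sigma$ is injective on each fibre. So (8) shows that $\pi$ is nondegenerate and that $J$ is an immersion, hence a covering of the orbit. The polar decomposition identifies dressing orbits with adjoint orbits, which are simply connected. So $J$ is an isomorphism. This proves part 1.

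### 5.3 Generic Hamiltonians

Assume that $M$ is not unimodular. Then $\mathfrak l_m$ is not conjugate to $\mathfrak k$. Otherwise every $\mathfrak l_m$ would be transverse to $\mathfrak k^*$, and $M$ would be symplectic.

We use two published results.

- **Karolinsky** ([Ka1]; see [EL, part I]). Every Lagrangian subalgebra of $\mathfrak k_{\mathbb C}$ has the form $\mathfrak l=\mathfrak l_0\oplus\mathfrak w\oplus\mathfrak n_P$. Here $\mathfrak p=\mathfrak m\oplus\mathfrak z\oplus\mathfrak n_P$ is a parabolic subalgebra, with nilradical $\mathfrak n_P$, whose Levi subalgebra has semisimple part $\mathfrak m$ and centre $\mathfrak z$. Also, $\mathfrak l_0$ is a real form of $\mathfrak m$, and $\mathfrak w\subset\mathfrak z$ is Lagrangian.
- **Wolf** [Wo]. The connected group of $\mathfrak l_0$ has a unique closed orbit on the flag manifold of $\mathfrak m$. Its stabilizer algebras have the form $\mathfrak t_0\oplus\mathfrak a_0\oplus\mathfrak n_0$. Here $\mathfrak a_0\oplus\mathfrak n_0$ comes from an Iwasawa decomposition of $\mathfrak l_0$, and $\mathfrak t_0$ is a Cartan subalgebra of the compact part of the centralizer of $\mathfrak a_0$.

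The algebra $\mathfrak l$ determines $\mathfrak p$, since $\mathfrak n_P$ is the set of nilpotent elements of its radical. It follows that the normalizer of $\mathfrak l$ is $\mathfrak q=\mathfrak l_0\oplus\mathfrak z\oplus\mathfrak n_P$.

**Step 1: a compact invariant submanifold.** Let $O(\mathfrak l)$ be the set of Borel subalgebras of $\mathfrak p$ whose image in $\mathfrak m$ lies in Wolf's orbit. It is a compact orbit of the connected group of $\mathfrak l$, and it depends equivariantly on $\mathfrak l$. Put
$$S=\{m\in M:\mathfrak b\in O(\mathfrak l_m)\}.$$
The preimage of $S$ under $k\mapsto mk$ is the preimage of $O(\mathfrak l_m)$ under the surjective submersion $k\mapsto\operatorname{Ad}_k\mathfrak b$. So $S$ is a nonempty compact submanifold.

For $m\in S$, the space $T_mS$ is the image of $\mathfrak k\cap(\mathfrak l_m+\mathfrak b)$. Taking annihilators, $\sigma$ identifies the conormal space $N_m^*S$ with
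$$\mathfrak u=\mathfrak l_m\cap\mathfrak n=\mathfrak n_0\oplus\mathfrak n_P.$$
This is nonzero, because $\mathfrak l_m$ is not a compact real form of $\mathfrak k_{\mathbb C}$.

Since $\mathfrak u\subset\sigma(\ker\pi^\sharp)$, all Hamiltonian fields are tangent to $S$. So is $(x_0)_M$, because $x_0\in\mathfrak b$. By (7), $W=Z_\mu+(x_0)_M$ is a $K$-invariant Poisson vector field. Its flow preserves the map $m\mapsto\mathfrak l_m$, and hence preserves $S$. Thus every modular field
$$Z_\nu=W-(x_0)_M+X_f,\qquad\nu=e^{-f}\mu, \tag{10}$$
is tangent to $S$.

**Step 2: the open dense set.** For $m\in S$, we have
$$\mathfrak q\cap\mathfrak b=(\mathfrak t_0\oplus\mathfrak a_0\oplus\mathfrak z)\oplus\mathfrak u.$$
Let $\mathfrak a=\mathfrak a_0\oplus\mathfrak z_{\mathbb R}$, where $\mathfrak z_{\mathbb R}$ is the part of $\mathfrak z$ on which the roots are real. Decompose $\mathfrak u/[\mathfrak u,\mathfrak u]=\bigoplus U_\lambda$ into its $\mathfrak a$-weight spaces. Call $\eta\in\mathfrak u$ *good* if it has a nonzero component in every $U_\lambda$ that occurs.

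This decomposition is intrinsic: it is determined by the real parts of the weights of $\mathfrak q\cap\mathfrak b$. The pairs $(\mathfrak l_m,\mathfrak b)$ with $m\in S$ are all conjugate, by elements that can be chosen locally smoothly in $m$. So the good covectors form an open subset of $N^*S$ that is dense in every fibre.

Let $\mathcal U$ be the set of $H$ such that $H|_S$ has a nondegenerate critical point $m$ at which $\sigma dH(m)$ is good. This set is $C^2$-open. It is also $C^\infty$-dense: first make $H|_S$ Morse, then add a small function vanishing on $S$.

**Step 3: no $H\in\mathcal U$ preserves a volume.** Suppose $Z_\nu(H)=0$. Let $m$ be as in Step 2, and put $\eta=\sigma dH(m)$ and $\xi=\xi(m)$.

The field $Z_\nu$ is tangent to $S$, and $m$ is a nondegenerate critical point of $H|_S$. Hence $Z_\nu(m)=0$. Also $X_H(m)=0$. So the left side of (6), applied to $H$, vanishes at $m$. This gives
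$$[\xi,\eta]=0.$$

Write $W(m)=w_M(m)$ with $w\in\mathfrak k$. The integral curve of $W$ through $m$ is $m\exp(tw)$, so $w$ normalizes $\mathfrak l_m$. We have $\varphi=-\sigma df$, so (10) and $Z_\nu(m)=0$ say that $w-\xi\in\mathfrak l_m$. Therefore $\xi\in\mathfrak q\cap\mathfrak b$.

Write $\xi=a+e+u$, with $a\in\mathfrak a$, $e\in\mathfrak t_0\oplus i\mathfrak z_{\mathbb R}$ and $u\in\mathfrak u$. The eigenvalues of $\operatorname{ad}\xi$ on $U_\lambda$ have real part $\lambda(a)$. Since $\eta$ is good and $[\xi,\eta]=0$, every $\lambda(a)$ vanishes. So $a$ centralizes $\mathfrak u$.

This forces $a=0$. If $\mathfrak n_P\neq0$, its roots span the dual of the Cartan subalgebra, because $\mathfrak k_{\mathbb C}$ is simple. If $\mathfrak n_P=0$, then $a\in\mathfrak a_0$ is killed by all restricted roots.

So $\operatorname{ad}\xi$ has purely imaginary eigenvalues. But $\xi\in x_0+V+\mathfrak n$ and $V\cap\mathfrak t=0$, so $\xi\in x_0+\mathfrak n$. Such an element cannot commute with the nonzero element $\eta\in\mathfrak n$. This contradiction proves part 2. ∎

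## 6. Proof of Theorem D

The next lemma is a variant, for unimodular subalgebras, of theorems of Ozeki and Koszul [Kos].

**Lemma 6.1.** *If a complex simple Lie algebra $\mathfrak g$ is the vector space direct sum of two unimodular complex subalgebras $\mathfrak a_1,\mathfrak a_2$, then one of them is zero.*

*Proof.* Let $G,A_1,A_2$ be the simply connected groups, and let $v_i$ span $\Lambda^{\rm top}\mathfrak a_i$. The group $A_1\times A_2$ acts on $G$ by left and right multiplication. By unimodularity, the holomorphic function $F(g)=v_1\wedge\operatorname{Ad}_gv_2$ is invariant.

The orbit of $g$ is open exactly when $F(g)\ne0$. The orbit of $e$ is open, so $F$ is a nonzero constant. Hence the action is transitive with discrete stabilizers, and $G$ is diffeomorphic to $A_1\times A_2$.

A simply connected complex Lie group is homotopy equivalent to the compact form of its Levi factor. Its third Betti number counts the simple factors. So one $A_i$ is contractible. Comparing top nonzero homology shows that the other has a Levi factor of dimension $\dim\mathfrak g$. ∎

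**Proposition 6.2.** *Under the hypotheses of Theorem D, no volume $\nu$ near $o$ has $Z_\nu=O(|x|^2)$ at $o$.*

*Proof.* Suppose such a $\nu$ exists. Let $\mathfrak h^0\subset\mathfrak g^*$ be the annihilator of $\mathfrak h$. By (5), $\sigma$ identifies the isotropy Lie algebra $T_o^*M$ with $\mathfrak h^0$. Also $\mathfrak l=\mathfrak l_o=\mathfrak h\oplus\mathfrak h^0$. Put $\theta=\varphi(o)$ and $\xi=x_0+\theta$. We have three facts.

- The algebra $\mathfrak h^0$ is unimodular, because $Z_\nu(f)(o)$ is the trace of $\operatorname{ad}df(o)$ on $T_o^*M$. This is the condition found in [GIMP].
- By (6) at $o$, $[\xi,\mathfrak h^0]=0$.
- We have $\theta\in\mathfrak h^0$, because $\mathfrak h$ acts on $\mathfrak g/\mathfrak h$ with trace zero.

Hence $[x_0,\theta]=0$. Moreover, $x_0=\xi-\theta$ normalizes $\mathfrak h^0$, and therefore also $\mathfrak h$ and $\mathfrak l$.

Now complexify, keeping the notation. Let $B$ be the Killing form and $C$ its Casimir tensor. Since $[r,r]\neq0$, there is $c\neq0$ such that $r+cC$ solves the classical Yang–Baxter equation. The double is $\mathfrak g\oplus\mathfrak g$, with $\mathfrak g$ embedded diagonally. Up to an overall sign, $\eta\in\mathfrak g^*$ is embedded as $(\eta_+,\eta_-)$, where $\eta_\pm=(\eta\otimes1)(r\pm cC)$.

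By Belavin and Drinfeld [BD], for some Cartan subalgebra $\mathfrak t$ and positive system, $r+cC$ is a nonzero multiple of
$$r_0+\sum_{\alpha>0}e_{-\alpha}\otimes e_\alpha+\sum_{\alpha\prec\beta}e_{-\alpha}\wedge e_\beta. \tag{11}$$
Here $r_0\in\mathfrak t\otimes\mathfrak t$ and $B(e_\alpha,e_{-\alpha})=1$. The last sum runs over certain pairs of distinct positive roots of equal height.

For such pairs $[e_{-\alpha},e_\beta]=0$. So $x_0$ is dual to a nonzero multiple of $\rho$, and is regular in $\mathfrak t$. Since $\xi$ commutes with $x_0$, we have $\xi=(\xi_+,\xi_-)\in\mathfrak t\oplus\mathfrak t$.

Write $\mathfrak l\cap(\mathfrak g\oplus0)=\mathfrak n_1\oplus0$.

*Case 1: $\mathfrak n_1=0$.* The second projection gives $\mathfrak l\cong\mathfrak g$. Both $\mathfrak h$ and $\mathfrak h^0\neq0$ are unimodular, so Lemma 6.1 gives $\mathfrak h=0$. Then $\mathfrak g^*$ is unimodular, and (4) gives $x_0=0$. This is a contradiction.

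*Case 2: $\mathfrak n_1\neq0$.* By Karolinsky's description of the Lagrangian subalgebras of $\mathfrak g\oplus\mathfrak g$ ([Ka2]; see [EL, part II]), the first projection $\mathfrak p$ of $\mathfrak l$ is parabolic, with nilradical $\mathfrak n_1$. It contains $\mathfrak h$. It also contains $x_0$, which normalizes it.

Since $x_0$ is semisimple and normalizes $\mathfrak h$, the algebra $\mathfrak h+\mathbb Cx_0$ is reductive in $\mathfrak g$. So it lies in a Levi subalgebra $\mathfrak m$ of $\mathfrak p$. The centre of $\mathfrak m$ commutes with $x_0$, hence lies in $\mathfrak t$. Therefore $\mathfrak t\subset\mathfrak m$.

Let $\alpha>0$ be a root outside $\mathfrak m$. Both $B(e_\alpha,\cdot)$ and $B(e_{-\alpha},\cdot)$ lie in $\mathfrak h^0$, so they commute with $\xi$. By (11), $B(e_\alpha,\cdot)_+$ has a nonzero $e_\alpha$-component, and $B(e_{-\alpha},\cdot)_-$ has a nonzero $e_{-\alpha}$-component. Hence
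$$\alpha(\xi_+)=\alpha(\xi_-)=0.$$
These roots span $\mathfrak t^*$, since $\mathfrak g$ is simple and $\mathfrak m$ is proper. So $\xi=0$. But its $\mathfrak g$-component along $\mathfrak g^*$ is $x_0\neq0$. ∎

This proves the first assertion of Theorem D.

For the second, let $n=\dim M$. Suppose that $H$ has a critical point at $o$ with nondegenerate Hessian $Q$, and that $Z_\nu(H)=0$. Then $Z_\nu(o)=0$, and the linear part $A$ of $Z_\nu$, acting as a derivation, satisfies $AQ=0$. By Proposition 6.2, $A\neq0$. Being skew for $Q$, it is traceless and has rank at least two.

By (1), as $\nu$ varies, $A$ varies in an affine space of dimension at most $n$. If $n\le2$, the unimodular algebra $\mathfrak h^0$ is abelian, so this affine space is a point. Then $Q$ lies in a fixed proper subspace.

If $n\geq3$, we claim that $A$ has rank at least $n+1$ on quadratic forms. Choose a linear form $\lambda$ such that $\lambda$ and $A\lambda$ are independent and their span does not contain $\operatorname{im}A$. The derivation $A$ is injective on the $n$-dimensional space of quadratic forms divisible by $\lambda$. It maps this space into the prime ideal $(\lambda,A\lambda)$. For a generic linear form $\kappa$, the element $A(\kappa^2)=2\kappa\,A\kappa$ lies outside that ideal. This proves the claim.

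So the semialgebraic set of possible pairs $(A,Q)$ has smaller dimension than the space of quadratic forms. Its projection to that space is nowhere dense. ∎

## 7. Sharpness

**Test Hamiltonians need not be generic.** On $(\mathbb R/2\pi\mathbb Z)^2\times\mathbb R$, let
$$\pi=(\partial_x+s\partial_s)\wedge\partial_y.$$
Unimodularity would require a solution of $(\partial_x+s\partial_s)f=1$, which is impossible on $s=0$. However, for any branch of $x$, the volume $e^{-x}|dx\,dy\,ds|$ has zero modular field.

Suppose $|H-\cos x|<\frac12$ everywhere. Then such volumes $\nu_1$ and $\nu_2$ exist on $\{H>-\frac12\}$ and $\{H<\frac12\}$. For a suitable cutoff $\chi$, the flow of $H$ preserves $\chi(H)\nu_1+(1-\chi(H))\nu_2$. So an open set of Hamiltonians preserves a volume, although $\pi$ is not unimodular.

**The hypotheses of Theorem D are needed.** Each of the following Poisson homogeneous spaces is unimodular.

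1. *No zero of $\pi$.* Any dressing orbit of positive dimension.
2. *Non-reductive stabilizer.* The space $\mathbb{RP}^1$ with the zero bracket, under $SL_2(\mathbb R)$.
3. *$\mathfrak g_{\mathbb C}$ not simple.* The space $K\backslash K_{\mathbb C}\cong K^*$, under the Drinfeld double $K_{\mathbb C}$. It is unimodular because $\mathfrak k$ is [ELW].
4. *Triangular $r$.* The space
$$M=SL_3(\mathbb R)/SL_2(\mathbb R)=\{(v,w)\in\mathbb R^3\times(\mathbb R^3)^*:w(v)=1\},$$
with $\pi=r_M$, where $r=y\wedge e$, $y=\frac12\operatorname{diag}(3,-1,-2)$ and $e=E_{12}$.

In the last example, $\pi$ vanishes at $v=w=(0,0,1)$. The invariant volume $\mu$ has $Z_\mu=-2e_M$. The function $F=v_2^{12}+v_3^6+w_1^4$ is positive on $M$, and satisfies $e_MF=0$ and $y_MF=\pm6F$. So a multiple $f$ of $\log F$ has $X_f=2e_M$, and $M$ is unimodular by (1). Since $Z_\mu\ne0$ and $SL_3(\mathbb R)$ has no nontrivial characters, this space is not multiplicatively unimodular in the sense of [GIMP].
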